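\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the Goodman-type lower bound\\ for odd cycles in the dense regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Im, Kim, and Yang recently showed that, for odd $m\ge3$, a graphon $W$ of edge density $p\ge2/3$ satisfies
\[
  t(C_m,W)\ge p^m-p(1-p)^{m-1},
\]
and that the only extremal graphons are the balanced complete multipartite ones and the constant $1$.
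We give a short proof of this theorem, including the equality cases, and of the commonality inequality from which they derive it.
We write $t(C_m,W)+t(C_m,1-W)$ as an integral of path densities of the kernels $W-s$, and estimate every path density in terms of the degree variance of $W$.
The only tools are the spectral theorem and Jensen's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in extremal graph theory asks how few copies of a fixed graph a large graph of edge density $p$ can contain.
For triangles, Goodman~\cite{Goodman} obtained the lower bound $p(2p-1)$ on the normalised count, which is tight when $p=1-1/k$ for an integer $k$.
The exact asymptotic answer is now known for all cliques, through the work of Razborov~\cite{Razborov}, Nikiforov~\cite{Nikiforov}, and Reiher~\cite{Reiher}.
For longer odd cycles, Bennett, Dudek, Lidick\'y, and Pikhurko~\cite{BDLP} settled the case of $C_5$ at the densities $1-1/k$, and Im, Kim, and Yang~\cite{IKY} recently treated all odd lengths.

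We state their result in the language of graph limits~\cite{Lovasz}.
A \emph{kernel} is a bounded symmetric measurable function $K\colon[0,1]^2\to\R$, and a \emph{graphon} is a kernel with values in $[0,1]$.
We identify kernels that agree almost everywhere.
The \emph{homomorphism density} of a graph $H$ in $K$ is
\[
  t(H,K)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}K(x_i,x_j)\prod_{i\in V(H)}\dd x_i,
\]
and $t(K_2,K)$ is called the \emph{edge density}.
We write $C_m$ and $P_m$ for the cycle and the path with $m$ edges.
A graphon is \emph{balanced complete $k$-partite} if $[0,1]$ splits into $k$ sets of measure $1/k$ so that the graphon is $0$ inside the sets and $1$ between them.

\begin{theorem}[Im, Kim, and Yang {\cite[Theorem~1.1]{IKY}}]\label{thm:main}
  For every odd $m\ge3$ and every graphon $W$ of edge density $p\ge2/3$,
  \begin{equation}\label{eq:main}
    t(C_m,W)\ge p^m-p(1-p)^{m-1}.
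  \end{equation}
  The two sides are equal exactly when $W\equiv1$ or $W$ is balanced complete $k$-partite for some integer $k\ge3$.
\end{theorem}

The proof in~\cite{IKY} passes to step graphons, expands traces into excursions, and obtains a family of polynomials in arbitrarily many variables.
Their nonnegativity is established by Dirichlet averaging, Beta and Gamma integral representations, and a moment inequality for shifted Gamma variables, which in turn needs the analysis of a differential equation.
We know of no other proof, apart from the closely related Lean formalisation described there.
The theorem has since been applied by Kim~\cite{Kim} to joins of cliques and odd cycles.
Our purpose is to give a short, self-contained proof that uses none of this machinery.

\subsection{Commonality with a variance term}

Let $d_K(x)=\int_0^1K(x,y)\dd y$ be the degree function of a kernel $K$, and call $K$ \emph{regular} if $d_K$ is constant almost everywhere.
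For a graphon $W$ of edge density $p$, we use throughout the notation
\[
  U=1-W,\qquad q=1-p,\qquad \sigma^2=\int_0^1(d_W(x)-p)^2\dd x.
\]
Thus $W$ is regular if and only if its \emph{degree variance} $\sigma^2$ is zero.

Sidorenko~\cite{Sidorenko} proved that odd cycles are common, that is, $t(C_m,W)+t(C_m,U)\ge2^{1-m}$.
Kim and Lee~\cite{KimLee} raised the right-hand side to $p^m+q^m$, and Im, Kim, and Yang~\cite[Theorem~1.2]{IKY} added a path term when $p\ge2/3$.
We prove the latter inequality with a further term that is linear in the degree variance.

\begin{theorem}\label{thm:common}
  For every odd $m\ge3$ there is a constant $c_m>0$ such that every graphon $W$ of edge density $p\ge2/3$ satisfies
  \begin{equation}\label{eq:common}
    t(C_m,W)+t(C_m,U)\ge p^m+q^m+\bigl[t(P_{m-1},U)-q^{m-1}\bigr]+c_m\sigma^2.
  \end{equation}
  If $W$ is regular, then both sides equal $p^m+q^m$.
\end{theorem}

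Dropping the term $c_m\sigma^2$ gives \cite[Theorem~1.2]{IKY}, together with its assertion that equality characterises regular graphons.
The remainder obtained in \cite[Proposition~7.1]{IKY} is $(m-1)\sigma^{m-1}$.

We deduce \eqref{eq:main} from Theorem~\ref{thm:common} as in~\cite{IKY}.
Since $q^m-q^{m-1}=-pq^{m-1}$, inequality \eqref{eq:common} can be written as
\begin{equation}\label{eq:gap}
  t(C_m,W)-\bigl(p^m-pq^{m-1}\bigr)\ge c_m\sigma^2+\bigl[t(P_{m-1},U)-t(C_m,U)\bigr].
\end{equation}
The last bracket is nonnegative, because the integrand of $t(C_m,U)$ is that of $t(P_{m-1},U)$ multiplied by one more factor in $[0,1]$.
This gives \eqref{eq:main}.

\subsection{Proof strategy: two variance estimates}

Both sides of \eqref{eq:common} are known exactly when $\sigma=0$, so we estimate separately how far each side moves with $\sigma^2$.

\paragraph{Step 1: The cycles.}
Differentiating $t(C_m,W-s)$ in $s$ turns the left-hand side into an integral of densities of the even path $P_{m-1}$.
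All the kernels $W-s$ have the same degree variance, and Jensen's inequality shows that the integral exceeds $p^m+q^m$ by at least $A_m\sigma^2$, where $A_m$ is explicit and larger than $mp^{m-2}/2$.

\paragraph{Step 2: The path.}
The density $t(P_{m-1},U)$ is a moment of a random variable with mean $q$, variance $\sigma^2$, and absolute value at most $\sqrt q$.
It therefore exceeds $q^{m-1}$ by at most $B_m\sigma^2$, where $B_m$ is explicit and of order $(\sqrt q)^{m-3}$.

\paragraph{Step 3: Comparison.}
For $p\ge2/3$ we have $\sqrt q<p$, so $A_m>B_m$ for long cycles.
Three numerical inequalities cover the lengths $3$, $5$, and $7$.

\paragraph{Relation to earlier work.}
Studying odd cycles through even paths goes back to Sidorenko~\cite{Sidorenko}.
Kim and Lee~\cite[Section~2]{KimLee} do so by a double count of edge subsets, and our integral formula \eqref{eq:identity} is a closed form of their expansion.
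Their stability analysis~\cite[Section~4]{KimLee} gives an estimate as in Step~1 with coefficient $m2^{3-m}$, which decays too quickly for Step~3.
The representation of path densities as moments is also taken from~\cite{KimLee}, where its finite version is attributed to Erd\H os and Simonovits~\cite{ES}.
A moment comparison in the spirit of Step~2 appears in \cite[Lemma~4.8]{Kim}.
In the equality case, the eigenvalue estimate \eqref{eq:chain} is that of \cite[Proposition~7.2]{IKY}, after which we identify the parts more directly.
Everything we use, other than textbook spectral theory, is proved below.

\paragraph{Organisation.}
Section~\ref{sec:prelim} recalls the spectral facts.
Section~\ref{sec:variance} carries out the three steps and proves Theorem~\ref{thm:common}.
Section~\ref{sec:equality} determines the extremal graphons, and Section~\ref{sec:conclusion} discusses smaller densities.

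\section{Graphon preliminaries}\label{sec:prelim}

A kernel $K$ acts on $L^2[0,1]$ by $(T_Kf)(x)=\int_0^1K(x,y)f(y)\dd y$.
This operator is compact and self-adjoint, so $L^2[0,1]$ has an orthonormal basis of eigenfunctions $f_i$, with real eigenvalues $\lambda_i$ (possibly zero).
It is standard~\cite[Section~7.5]{Lovasz} that $K(x,y)=\sum_i\lambda_if_i(x)f_i(y)$ in $L^2([0,1]^2)$ and that
\begin{equation}\label{eq:spectral}
  \sum_i\lambda_i^2=\norm K_2^2,
  \qquad
  \sum_i\lambda_i^m=t(C_m,K)\quad(m\ge3).
\end{equation}
Integrating out one vertex at a time gives $t(P_\ell,K)=\ip\one{T_K^\ell\one}$, where $\one$ is the constant function $1$.
In particular, a regular kernel of edge density $a$ has $t(P_\ell,K)=a^\ell$.

\begin{lemma}\label{lem:moments}
  For every kernel $K$ there is a real random variable $X$ such that $|X|\le\norm K_2$ and $\E X^\ell=t(P_\ell,K)$ for all $\ell\ge1$.
  It has the same mean and variance as the degree function $d_K$.
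\end{lemma}

\begin{proof}
  By Parseval's identity, the numbers $\ip\one{f_i}^2$ sum to $1$.
  Choose an index $i$ with these probabilities, and put $X=\lambda_i$.
  Then $|X|\le\norm K_2$ by \eqref{eq:spectral}, and
  $\E X^\ell=\sum_i\lambda_i^\ell\ip\one{f_i}^2=\ip\one{T_K^\ell\one}$.
  Since $T_K\one=d_K$, the cases $\ell=1,2$ read $\E X=\int d_K$ and $\E X^2=\int d_K^2$.
\end{proof}

\section{Variance estimates for cycles and paths}\label{sec:variance}

Fix an odd integer $m\ge3$.
For $0\le q\le1$, and with the convention $0^0=1$, define
\[
  A_m(q)=\frac{m(m-1)}{2(m-2)}\bigl((1-q)^{m-2}+q^{m-2}\bigr),
  \qquad
  B_m(q)=q^{(m-3)/2}\sum_{i=1}^{m-2}i\,q^{(i-1)/2}.
\]
The next two lemmas hold at every edge density.

\subsection{A lower bound for the cycle densities}

\begin{lemma}\label{lem:cycles}
  Every graphon $W$ satisfies
  \[
    t(C_m,W)+t(C_m,U)\ge p^m+q^m+A_m(q)\,\sigma^2,
  \]
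  with equality if $W$ is regular.
\end{lemma}

\begin{proof}
  The function $F(s)=t(C_m,W-s)$ is a polynomial in $s$.
  Removing any one of the $m$ edges of $C_m$ leaves $P_{m-1}$, so the product rule gives $F'(s)=-m\,t(P_{m-1},W-s)$.
  Moreover, $F(0)=t(C_m,W)$, and $F(1)=-t(C_m,U)$ because $m$ is odd.
  Hence
  \begin{equation}\label{eq:identity}
    t(C_m,W)+t(C_m,U)=m\int_0^1t(P_{m-1},W-s)\dd s.
  \end{equation}
  The degree function of $W-s$ has mean $a=p-s$ and variance $\sigma^2$.
  Let $X$ be given by Lemma~\ref{lem:moments} for this kernel.
  As $(m-1)/2$ is a positive integer, Jensen's inequality and the binomial theorem yield
  \[
    t(P_{m-1},W-s)=\E X^{m-1}
    \ge(\E X^2)^{(m-1)/2}
    =(a^2+\sigma^2)^{(m-1)/2}
    \ge a^{m-1}+\frac{m-1}2\,a^{m-3}\sigma^2,
  \]
  with equality throughout if $\sigma=0$.
  Substituting into \eqref{eq:identity}, we obtain
  \[
    t(C_m,W)+t(C_m,U)
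    \ge m\int_{-q}^{p}\Bigl(a^{m-1}+\frac{m-1}2\,a^{m-3}\sigma^2\Bigr)\dd a
    =p^m+q^m+A_m(q)\,\sigma^2.\qedhere
  \]
\end{proof}

\subsection{An upper bound for the path density}

\begin{lemma}\label{lem:path}
  Every graphon $W$ satisfies $t(P_{m-1},U)\le q^{m-1}+B_m(q)\,\sigma^2$.
\end{lemma}

\begin{proof}
  Let $X$ be given by Lemma~\ref{lem:moments} for $U$.
  It has mean $q$ and variance $\sigma^2$, and $|X|\le\norm U_2\le\sqrt q$ because $U^2\le U$.
  Differentiating $x^{m-1}-q^{m-1}=(x-q)\sum_{i=0}^{m-2}q^ix^{m-2-i}$ with respect to $q$ and multiplying by $x-q$ gives the polynomial identity
  \[
    x^{m-1}=q^{m-1}+(m-1)q^{m-2}(x-q)+(x-q)^2\sum_{i=1}^{m-2}i\,q^{i-1}x^{m-2-i}.
  \]
  For $|x|\le\sqrt q$, the last sum is at most its value at $x=\sqrt q$, which is $B_m(q)$.
  Put $x=X$ and take expectations.
  The linear term vanishes, and the lemma follows.
\end{proof}

\subsection{Comparison of the coefficients}

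\begin{lemma}\label{lem:compare}
  Let $c_m=A_m(1/3)-B_m(1/3)$.
  Then $A_m(q)-B_m(q)\ge c_m>0$ for $0\le q\le1/3$.
\end{lemma}

\begin{proof}
  On $[0,1/2]$, the function $A_m$ is nonincreasing and $B_m$ is nondecreasing, so we need only show that $c_m>0$.
  After multiplication by $3^{m-3}$, this becomes
  \begin{equation}\label{eq:numeric}
    \frac{m(m-1)}{6(m-2)}\bigl(2^{m-2}+1\bigr)>3^{(m-3)/2}\sum_{i=1}^{m-2}i\,3^{-(i-1)/2}.
  \end{equation}
  For $m=3,5,7$, it reads
  \[
    3>1,\qquad 10>6+2\sqrt3,\qquad \tfrac{231}5>23+10\sqrt3,
  \]
  all of which hold as $\sqrt3<2$.
  For $m\ge9$, the left-hand side of \eqref{eq:numeric} exceeds $\frac m6\,2^{m-2}\ge3\cdot4^{(m-3)/2}$.
  The right-hand side is less than $6\cdot3^{(m-3)/2}$, since the infinite series sums to $(1-1/\sqrt3)^{-2}=3+\frac32\sqrt3<6$.
  It remains to note that $(4/3)^{(m-3)/2}\ge(4/3)^3>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
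  Since $q\le1/3$, Lemmas~\ref{lem:cycles}, \ref{lem:compare}, and~\ref{lem:path} give, in this order,
  \[
    t(C_m,W)+t(C_m,U)-p^m-q^m
    \ge A_m(q)\sigma^2
    \ge B_m(q)\sigma^2+c_m\sigma^2
    \ge t(P_{m-1},U)-q^{m-1}+c_m\sigma^2.
  \]
  If $W$ is regular, the first expression is zero by Lemma~\ref{lem:cycles}, and the last is zero because $U$ is regular too.
\end{proof}

\section{Equality in the odd-cycle bound}\label{sec:equality}

Inequality \eqref{eq:main} now follows from \eqref{eq:gap}.
If $p=1$, then $W\equiv1$ and both sides of \eqref{eq:main} equal $1$.
The following proposition therefore completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:equality}
  Let $m\ge3$ be odd and $2/3\le p<1$.
  A graphon $W$ of edge density $p$ attains equality in \eqref{eq:main} if and only if it is balanced complete $k$-partite for some $k\ge3$.
\end{proposition}

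\begin{proof}
  If $W$ is balanced complete $k$-partite, then $q=1/k$, and the nonzero eigenvalues of $T_W$ are $p$, once, and $-q$, with multiplicity $k-1$.
  So $t(C_m,W)=p^m-(k-1)q^m=p^m-pq^{m-1}$.

  Conversely, assume equality in \eqref{eq:main}.
  By \eqref{eq:gap}, the graphon $U$ is regular and $t(C_m,U)=t(P_{m-1},U)=q^{m-1}$.
  Let $\lambda_i$ and $f_i$ be the eigenvalues and orthonormal eigenfunctions of $T_U$.
  Regularity gives
  \[
    |\lambda_i|=|\ip{f_i}{T_Uf_i}|\le\int_{[0,1]^2}U(x,y)\,\frac{f_i(x)^2+f_i(y)^2}2\dd x\dd y=q,
  \]
  and so, by \eqref{eq:spectral},
  \begin{equation}\label{eq:chain}
    q^{m-1}=\sum_i\lambda_i^m\le q^{m-2}\sum_i\lambda_i^2=q^{m-2}\norm U_2^2\le q^{m-1}.
  \end{equation}
  Both inequalities must be tight.
  As $q>0$, the second forces $U^2=U$, so $U$ is $\{0,1\}$-valued.
  As $m$ is odd, the first forces every nonzero $\lambda_i$ to equal $q$.
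  The number $k$ of these eigenvalues satisfies $kq^2=\norm U_2^2=q$, whence $k=1/q\ge3$.

  Let $f_1,\dots,f_k$ be the corresponding eigenfunctions, and put $\phi=\sqrt q\,(f_1,\dots,f_k)\colon[0,1]\to\R^k$.
  Then $U(x,y)=\phi(x)\cdot\phi(y)$ almost everywhere.
  By orthonormality, for almost every $x$,
  \[
    q\,|\phi(x)|^2=\int_0^1U(x,y)^2\dd y=d_U(x)=q,
  \]
  so $\phi(x)$ is a unit vector.
  Two unit vectors have inner product $1$ only when they coincide.
  Hence, almost everywhere, $U(x,y)=1$ if $\phi(x)=\phi(y)$ and $U(x,y)=0$ otherwise.
  Since $d_U=1/k$, almost every point lies in a level set of $\phi$ of measure $1/k$.
  Level sets are disjoint, so exactly $k$ of them have this measure, and they cover $[0,1]$ up to a null set.
  Thus $W=1-U$ is balanced complete $k$-partite with these sets as its parts.
\end{proof}

\section{Concluding remarks and further questions}\label{sec:conclusion}

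The proof of \eqref{eq:main} uses the hypothesis $p\ge2/3$ only in Lemma~\ref{lem:compare}.
At every density, Lemma~\ref{lem:cycles} already contains the inequality of Kim and Lee for odd cycles in graphons.
For long cycles, the comparison of coefficients also reaches below $2/3$.
Let $\gamma=(\sqrt5-1)/2\approx0.618$, so that $1-\gamma=\gamma^2$.
If $p\ge\gamma$, then $\sqrt q\le\gamma\le p$, and hence
\[
  B_m(q)\le\frac{q^{(m-3)/2}}{(1-\sqrt q)^2}\le\gamma^{-4}p^{m-3},
  \qquad
  A_m(q)>\frac m2\,\gamma\,p^{m-3}.
\]
Since $2\gamma^{-5}=11+5\sqrt5<23$, Theorem~\ref{thm:common} holds for all $p\ge\gamma$ when $m\ge23$, with a smaller positive constant.

Some restriction on $p$ is necessary in Theorem~\ref{thm:common}: an example in \cite[Section~8]{IKY} violates it for $m=9$ and $p=0.501$, even without the variance term.
On the other hand, Im, Kim, and Yang prove \eqref{eq:main} for all $p$ when $m\le7$, and announce it for all $p$ and all odd $m$ by another method.
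Our argument does not cover that whole range, and it would be interesting to find a comparably short proof for $1/2<p<2/3$.

\end{document}
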